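\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\LR}{\textnormal{\textsc{LR}}}
\newcommand{\NGr}{\textnormal{\textsc{NG}}}

\title{Randomized Online Fair Division:\\The Optimal High-Probability PROP1 Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods arrive one at a time and are assigned irrevocably to \(n\ge2\) additive agents, on an input fixed in advance. Let \(\alpha^*(n,\delta)\) be the best approximation to proportionality up to one good (PROP1) that a randomized online algorithm can guarantee with probability \(1-\delta\). We determine it up to an absolute constant for all \(n\) and \(\delta\). With \(t=\frac1n\log\log(e/\delta)\),
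\[
 \alpha^*(n,\delta)=\Theta\!\left(\frac{\log(2+t)}{2+t}\right),
 \qquad\text{and}\qquad
 \alpha^*(n,\delta)=(1+o(1))\frac{\log t}{t}\quad\text{as }t\to\infty .
\]
Thus a constant factor survives down to failure probabilities that are doubly exponentially small in \(n\), and no further. At the other end of the range, \(\alpha^*(n,\delta)\to1\) as \(n\to\infty\) if and only if \(\log(1/\delta)=o(n)\). Exact PROP1, however, cannot be achieved with high probability: for every \(n\), every algorithm violates it on some input with probability at least an absolute constant.
\end{abstract}

\section{Introduction}

Fair division asks how to share resources among agents who value them differently. For indivisible goods, a standard goal is \emph{proportionality up to one good} (PROP1)~\cite{CFS}: each of the \(n\) agents should reach a \(1/n\) share of her total value after adding one good that she did not receive. Offline, this is always possible. In \emph{online fair division}~\cite{AAGW}, each good must be assigned when it appears, and no deterministic algorithm guarantees any fixed positive fraction of the requirement~\cite{NT}.

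Randomization helps if the input is fixed in advance. The natural measure is then the largest factor \(\alpha^*(n,\delta)\) such that some algorithm is \(\alpha^*\)-PROP1 with probability \(1-\delta\) on every input. Independent uniform allocation achieves \(\Theta(1/\log(n/\delta))\)~\cite{Choo}. Chen and Long~\cite{CL} achieve
\begin{equation}\label{eq:CL}
 \frac{1-o(1)}{\frac{3+\sqrt5}{2}+\log(n/\delta)/(\log n)^{3/2}},
\end{equation}
which tends to \(\frac{3-\sqrt5}{2}\approx0.382\) for polynomially small \(\delta\), and they leave open whether the constant can be raised. Cohen, Teh, and Wooldridge~\cite{CTW} achieve \(\Omega(1/\log\log(n/\delta))\), which is better for very small \(\delta\), and they leave its optimality for PROP1 open.

Two questions arise. What is the optimal trade-off between the factor and the confidence? With many agents, can PROP1 be satisfied exactly with high probability? We answer the first up to a constant factor and the second in the negative.

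\subsection{Our Contributions}

Throughout, logarithms without a base are natural and \(t=\frac1n\log\log(e/\delta)\ge0\).

\paragraph{The optimal trade-off.}
For all \(n\ge2\) and \(\delta\in(0,1)\), we prove
\[
 \alpha^*(n,\delta)=\Theta\!\left(\frac{\log(2+t)}{2+t}\right)
 \qquad\text{(Corollary~\ref{cor:order})},
\]
and the ratio of \(\alpha^*\) to \((\log t)/t\) tends to one as \(t\to\infty\), uniformly in \(n\). The guarantee comes from a new algorithm, \emph{Local Repair} (\(\LR\), Theorem~\ref{thm:main}), which has one parameter \(G\). With \(G=2\) it does not use \(\delta\) and is \(\Omega(1/(1+t))\)-PROP1 for every \(\delta\). It therefore keeps a constant factor down to \(\delta=\exp(-e^{n})\), whereas \eqref{eq:CL} does so only while \(\log(1/\delta)=O((\log n)^{3/2})\). Tuning \(G\) to \(\delta\) gives the optimal factor, which for large \(t\) exceeds that of~\cite{CTW} by a factor of order \(n\log t\).

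\paragraph{Limitations for exact PROP1.}
For every \(n\ge2\), every algorithm violates PROP1 with probability at least an absolute constant \(\delta_0>0\) on some input with \(O(n)\) goods and values in \([\frac12,1]\) (Theorem~\ref{thm:exact}). More generally,
\[
 1-\alpha^*(n,\delta)=\Omega\bigl(\min\{1,\log(1/\delta)/n\}\bigr)
 \qquad(\delta<\delta_0).
\]

\paragraph{The threshold for factors close to one.}
A second algorithm, \emph{Nested Greedy} (\(\NGr\)), is exactly ex-ante envy-free and achieves the factor \(1-200(\log(2n/\delta)/n)^{1/3}\) (Theorem~\ref{thm:near}). Hence \(\alpha^*\to1\) exactly when \(\log(1/\delta)=o(n)\) (Corollary~\ref{cor:threshold}). The two bounds on \(1-\alpha^*\) have different exponents, and we do not close this gap. We also do not claim ex-ante fairness for \(\LR\), and we have not optimized the absolute constants.

\paragraph{Paper organization.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:alg} analyzes the two algorithms. Section~\ref{sec:lim} proves the limitations and derives the characterization of \(\alpha^*\).

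\subsection{Related Work}

\paragraph{Randomized online PROP1.}
The closest works are~\cite{CL} and~\cite{CTW}. Both keep separate records for each agent and value scale, as we do. The chain of filters with a uniform fallback in \(\NGr\) is due to Chen and Long; we replace their quota rule by two nested greedy splits. Cohen, Teh, and Wooldridge prove a doubly exponential tail bound for per-scale deficits. They show that it is tight, in a range of \(\delta\), for a stronger benchmark that divides each good among the agents who value it. Our results show that the proportional share behaves differently.

\paragraph{Adaptive adversaries.}
For \(m\) goods, Du and Sun~\cite{DS} give a deterministic \(\Omega(1/\log(nm))\)-PROP1 algorithm based on an exponential potential, and an \(O(\log\log m/\log m)\) upper bound for fixed \(n\). The deterministic part of \(\LR\) uses a potential of this kind. For fixed \(n\), the order in Theorem~\ref{thm:far} is the one their upper bound suggests with \(m\approx\log(1/\delta)\). They also show a constant gap below one for two agents with known maximum values.

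\paragraph{Techniques.}
Confining a deterministic procedure to small components of bad events goes back to Beck's algorithmic local lemma~\cite{Beck}. Our debt rule is a variant of the greedy carpool rule of Fagin and Williams~\cite{FW}, and greedy splitting is Graham's list scheduling~\cite{Graham}. The adversary of Theorem~\ref{thm:exact} moves orthogonally to the gradient of a convex potential, as in Spencer's balancing games~\cite{Spencer}; see~\cite{BKPP} for a related lower bound on online envy. Turning an adaptive adversary into a fixed input by guessing the algorithm's moves is standard~\cite{JKS,HPVX}.

\section{Model and Fairness Guarantees}\label{sec:model}

We use the model of~\cite{CL}. An input is a finite sequence of goods, and each agent \(i\in[n]\) has a nonnegative additive valuation \(v_i\). The values of a good are revealed when it arrives, and it must then be given to one agent for good. The algorithm knows nothing about the length of the input or about future values. Probabilities refer to its own coins, with the input fixed.

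Let \(V_i\) be agent \(i\)'s value for all goods and \(\nu_i\) her largest value for one good. In an allocation \((A_1,\dots,A_n)\), let \(U_i=v_i(A_i)\), and let \(b_i\) be her largest value for a good outside \(A_i\), or zero if there is none. Then
\begin{equation}\label{eq:nu}
 \nu_i\le U_i+b_i .
\end{equation}
The realized factor \(\rho\) is the largest \(\alpha\in[0,1]\) such that \(U_i+b_i\ge\alpha V_i/n\) for all \(i\). The allocation is PROP1 when \(\rho=1\). We define \(\alpha^*(n,\delta)\) as the supremum of those \(\alpha\) for which some algorithm, possibly depending on \(n\) and \(\delta\), has \(\Prb(\rho\ge\alpha)\ge1-\delta\) on every input. An algorithm is \emph{ex-ante envy-free} if \(\E[v_i(A_i)]\ge\E[v_i(A_j)]\) for all \(i,j\) and all inputs.

\begin{lemma}[Finite families]\label{lem:family}
Let \(\mathcal F\) be a finite set of inputs such that every deterministic algorithm has \(\rho<\alpha\) on some member. Then every randomized algorithm has \(\Prb(\rho<\alpha)\ge1/|\mathcal F|\) on some member.
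\end{lemma}

\begin{proof}
Fixing the coins gives a deterministic algorithm, so the failure probabilities on the members of \(\mathcal F\) sum to at least one.
\end{proof}

\section{Improved PROP1 Guarantees}\label{sec:alg}

\subsection{The Local Repair Algorithm}

\paragraph{High-level idea.}
A random rule handles almost all goods, but bad luck can leave an agent behind. A deterministic potential rule needs no luck, but its error grows with the logarithm of the number of goods it has handled. We call the deterministic rule only near bad luck. The affected goods form small clusters however long the input is, and the error depends only on the size of one cluster. Both rules may give \emph{credit} to many agents for a single good, and a table of debts turns credit into actual goods. This sharing gains the factor \(n\).

\paragraph{Formal description.}
Fix a real \(G\ge2\), and put
\[
 P=\max\{1000,\lceil24nG\log G\rceil\},\qquad Q=P/n\ge24G\log G>33 .
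\]
A good \(g\) with \(v_i(g)>0\) \emph{visits} exactly one record of agent \(i\). Let \(\nu\) be the largest value she has seen so far, including \(v_i(g)\).
\begin{itemize}
\item If \(v_i(g)\ge\nu/P^2\), it visits her \emph{main record}. The \emph{unit} of this record is \(\mu=\nu\), and the \emph{size} of the visit is \(s=v_i(g)/\nu\).
\item Otherwise it visits her \emph{side record} with index \(d=\lfloor\log_2v_i(g)\rfloor\). The unit is \(\mu=2^{d+1}P\), and the size is \(s=1/P\).
\end{itemize}
Units never decrease, and in both cases
\begin{equation}\label{eq:size}
 \mu/P^2\le v_i(g)\le s\mu,\qquad s\le1 .
\end{equation}
The visits to a record are cut into \emph{blocks} of \(P^4\) consecutive visits; the last block may be incomplete. Records, units, sizes, and blocks depend only on the input.

Every record has a \emph{regular balance} and a \emph{reserve balance}, and every main record also has a \emph{debt}. These are amounts of value, initially zero. The \emph{level} of an amount is the amount divided by the current unit, so levels drop when the unit grows.

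An \emph{offer} for a good gives a credit \(a\), worth \(a\mu\), to some of the visited records, and credit zero to the others. There are three kinds.
\begin{itemize}
\item The \emph{empty offer} gives no credit. The good goes to agent \(1\).
\item A \emph{single offer} gives credit \(1\) to one side record. The good goes to its owner.
\item A \emph{group offer} gives the same credit \(a\le2\) to a set \(S\) of main records, where \(a|S|\le Ps\) for the size \(s\) of each of these visits. All debt levels in \(S\) rise by \(a\). The good goes to the owner of a record in \(S\) with the highest debt level. That level is then lowered by \(a|S|\), but not below zero.
\end{itemize}

\begin{lemma}[Balanced offers]\label{lem:offers}
For every good there is an explicit distribution on offers under which each visited record, with size \(s\) and random credit \(a\), satisfies \(\E[G^{s-a}]\le1\).
\end{lemma}

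\begin{proof}
With probability \(1-\frac1{2G}\), give credit \(2\) to all main records with \(s\ge2/Q\). This is a valid offer since \(2n\le Ps\). For these records,
\(\E[G^{s-a}]\le G^{-1}+\frac1{2G}G\le1\).

For \(l=0,1,\dots\), let \(S_l\) consist of the main records with \(2^{-l}\le Qs<2^{1-l}\). To each nonempty \(S_l\), attach the weight \(w=|S_l|/n+2^{-l}\) and the group offer with credit \(a_l=2^{-l}/w\le1\). It is valid since \(a_l|S_l|\le n2^{-l}\le Ps\). To each visited side record, attach the weight \(w=1/n\) and its single offer. The weights sum to at most \(3\). Choose each of these offers with probability \(w/(6G)\), and use the empty offer with the remaining probability.

Each of the records in the last paragraph belongs to one offer, whose weight \(w\) and credit \(a'\le1\) satisfy \(wa'\ge Qs/2\). Since \(1-G^{-a'}\ge a'/2\),
\[
 \E[G^{s-a}]\le G^s\Bigl(1-\frac{wa'}{12G}\Bigr)
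 \le\exp\Bigl(s\log G-\frac{Qs}{24G}\Bigr)\le1 .\qedhere
\]
\end{proof}

Algorithm \(\LR(G)\) processes each good as follows.
\begin{enumerate}
\item Update the units. Whenever the good opens a new block of a record, set its regular balance to zero. Also set its reserve balance to zero if the preceding block contained no emergency.
\item The good is an \emph{emergency} if it visits a block that is already marked. Otherwise it is \emph{ordinary}.
\item For an ordinary good, draw an offer from Lemma~\ref{lem:offers} with fresh coins. Replace the regular level \(x\) of each visited record by \(\max\{0,x+s-a\}\). If the new level is at least \(P\), \emph{mark} the current block.
\item For an emergency, choose an offer in the support of that distribution minimizing \(\sum G^{x+s-a}\), where the sum is over visited records and \(x\) is the reserve level. Replace each of these levels by \(\max\{0,x+s-a\}\).
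\item Assign the good as the offer prescribes.
\end{enumerate}
A marked block receives no further ordinary goods, so regular levels never exceed \(P+1\).

\subsection{The Main PROP1 Guarantee}

We first show that credit is backed by goods. We then bound the reserve levels, and finally add up the accounts of one agent. Let \(\Gamma_i\) be the total worth of all credit given to agent \(i\)'s records.

\begin{lemma}[Deterministic certificate]\label{lem:credit}
In every realization, \(\Gamma_i\le2PU_i+6n\nu_i\).
\end{lemma}

\begin{proof}
Let \(f(k)=\sum_{l=1}^k(6n-4l)\), whose increments are at least \(2n\) for \(k\le n\). We claim that any \(k\) debt levels always sum to at most \(f(k)\). Growth of a unit preserves this. Consider a group offer to \(S\) whose good goes to record \(j\). Write \(y\) for the levels before the offer, and \(y'\) for the levels after adding the credit but before the deduction. Fix a set \(W\) of \(k\) main records with \(h=|W\cap S|\ge1\).

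If \(y'_j\le2n\), all levels in \(S\) are at most \(2n\), so the new sum over \(W\) is at most \(f(k-h)+2nh\le f(k)\). If \(y'_j>2n\) and \(j\in W\), the full amount \(a|S|\ge ah\) is deducted, so the sum does not increase. If \(j\notin W\), then \(y'(W\cap S)\le hy'_j\), and
\[
 (h+1)\,y'(W)\le h\,y'(W\cup\{j\})+y(W\setminus S)
 \le h\bigl(f(k+1)+2(h+1)\bigr)+f(k-h).
\]
The right side equals \((h+1)f(k)\), because
\[
 f(k)-f(k-h)=h\bigl(f(k+1)-f(k)\bigr)+4(1+\dots+h).
\]
This proves the claim. In particular, agent \(i\)'s final debt is at most \(6n\nu_i\).

All credit from group offers enters her debt. A deduction is worth at most \(a|S|\mu\le Pv_i(g)\), where \(g\) is the good she receives at that moment. A single offer is worth \(2^{d+1}P\le2Pv_i(g)\) and also gives her \(g\). Summing proves the lemma.
\end{proof}

Call two blocks \emph{adjacent} if some good visits both, or if they are consecutive blocks of one record. This graph depends only on the input. A block has at most \((n-1)P^4+2\) neighbors, so a ball of radius \(r\) contains at most \(P^{5r}\) blocks.

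\begin{lemma}[Marks are rare]\label{lem:marks}
Any \(k\) fixed, pairwise non-adjacent blocks are all marked with probability at most \(\bigl((P^4+1)G^{-P}\bigr)^k\).
\end{lemma}

\begin{proof}
For one block, consider \(G^x+P^4-j\), where \(j\) counts its visits so far and \(x\) is its regular level. This quantity is \(P^4+1\) until the block opens. Freeze it when the block is marked or has its last visit. Whether a good is ordinary is decided before its coins are drawn. Since \(G^{\max\{0,y\}}\le G^y+1\), Lemma~\ref{lem:offers} shows that an ordinary visit does not increase the quantity in conditional expectation. Emergencies and growth of the unit only lower it.

Each good visits at most one of the \(k\) blocks, so the product of their quantities is a nonnegative supermartingale. It ends at \(G^{Pk}\) or more if all are marked. Apply Markov's inequality.
\end{proof}

A block is \emph{touched} if an emergency visits it. A \emph{cluster} is a connected component of the touched blocks. A \emph{run} is a maximal sequence of consecutive touched blocks of one record. Each run lies in one cluster and, by Step~1, starts with reserve balance zero. Let \(X_B\) be the reserve level after the last visit of block \(B\) if \(B\) is touched, and let \(X_B=0\) otherwise.

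\begin{lemma}[Doubly exponential tail]\label{lem:tail}
For every block \(B\) and every \(x\ge0\),
\[
 \Prb(X_B>x)\le\exp\bigl(-G^x/(2P^{14})\bigr).
\]
\end{lemma}

\begin{proof}
\emph{A high level needs a large cluster.}
Fix a realization in which \(B\) lies in a cluster \(C\). Consider the sum of \(G^{\text{reserve level}}\) over the runs in \(C\), with the level of a run taken as zero before it starts and frozen after it ends. Initially the sum is at most \(|C|\). The blocks visited by an emergency are touched and pairwise adjacent, so either all or none of them lie in \(C\). By Lemma~\ref{lem:offers}, the offer chosen in Step~4 satisfies \(\sum G^{x+s-a}\le\sum G^x\). Truncation at zero adds at most \(1\) per visit, and growth of a unit lowers levels. Hence
\begin{equation}\label{eq:cluster}
 G^{X_B}\le(1+P^4)|C|\le2P^4|C| .
\end{equation}

\emph{Large clusters are unlikely.}
Suppose that \(|C|\ge z>0\), and let \(k=\lceil z/P^{10}\rceil\). Every block in \(C\) shares an emergency with a marked block, possibly itself, and that block also lies in \(C\). Let \(I\) be a maximal set of pairwise non-adjacent marked blocks in \(C\). Every block of \(C\) is within distance \(2\) of \(I\). Thus \(|I|\ge k\), and \(I\) is connected in the graph that joins blocks at distance at most \(5\).

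So some \(k\)-element subset of \(I\) is connected in that graph and contains a block within distance \(2\) of \(B\). Such a set is traced by a walk of \(2(k-1)\) steps from that block. There are therefore at most \(P^{10}(P^{25})^{2(k-1)}\le P^{50k}\) candidates. Since \(P\ge1000\), Lemma~\ref{lem:marks} gives
\[
 \Prb(B\text{ is touched and }|C|\ge z)
 \le\bigl(P^{50}(P^4+1)2^{-P}\bigr)^k\le e^{-k}\le e^{-z/P^{10}} .
\]
By \eqref{eq:cluster}, it remains to take \(z=G^x/(2P^4)\).
\end{proof}

\begin{theorem}[High-probability PROP1 guarantee]\label{thm:main}
For all \(n\ge2\) and \(G\ge2\), every input, and every \(\delta\in(0,1)\), algorithm \(\LR(G)\) satisfies
\[
 \Prb\left(\rho\ge\frac{n}{7P+(1+11/P)\log_G\log(2n/\delta)}\right)\ge1-\delta .
\]
\end{theorem}

\begin{proof}
Put \(\Lambda=\log(2n/\delta)\) and \(X=\log_G(2P^{14}\Lambda)\), so that \(0\le X\le P+\log_G\Lambda\). By Lemma~\ref{lem:tail} and \(G^y\ge1+y\log G\), every block satisfies
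\[
 \E\bigl[(X_B-X)^+\bigr]\le\int_0^\infty e^{-\Lambda G^y}\,dy
 \le\frac{e^{-\Lambda}}{\Lambda\log G}\le\frac\delta n .
\]
Fix an agent with \(V_i>0\); from now on, all blocks are hers. Let \(\mu_B\) be the unit at the last visit of \(B\). Let \(\mu_B^-\) be the corresponding unit of the preceding block of the same record, or zero if there is none. Put \(W=\sum_B\mu_B\). These numbers are not random, so Markov's inequality gives
\begin{equation}\label{eq:markov}
 \sum_B\mu_B(X_B-X)^+\le W
\end{equation}
with probability at least \(1-\delta/n\). We assume \eqref{eq:markov} and bound \(V_i\) in terms of \(Z=U_i+b_i\).

\emph{The units.}
Let \(H=\sum_B(\mu_B-\mu_B^-)\), the sum of the final units of her records. Her side records have \(2^d<\nu_i/P^2\), so \eqref{eq:nu} gives \(H\le(1+4/P)Z\). By \eqref{eq:size}, a complete block satisfies
\begin{equation}\label{eq:block}
 v_i(B)\ge P^2\mu_B^- .
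\end{equation}
Only the last block of a record can be incomplete, and therefore \(W\le2H+V_i/P^2\). Lemma~\ref{lem:credit} and \(P>33n\) give \(\Gamma_i\le2.2PZ\).

\emph{The balances.}
A visit adds \(s\mu\ge v_i(g)\) to one balance and subtracts the worth of its credit. Truncation only raises the balance. Hence the ordinary goods of a block \(B\) are worth at most their credit plus \((P+1)\mu_B\). The emergencies of a run ending in \(B\) are worth at most their credit plus \(X_B\mu_B\). Let \(E\) be the sum of \(\mu_B\) over the blocks that end a run. With \eqref{eq:markov}, we obtain
\begin{equation}\label{eq:account}
 V_i\le\Gamma_i+(P+2)W+XE .
\end{equation}

\emph{The ends of runs.}
At most one of the last two blocks of a record ends a run. Every other block that ends a run is followed by a complete untouched block. So \(E\le H+T\), where \(T\) is the sum of \(\mu_B^-\) over complete untouched blocks. These blocks contain only ordinary goods, and their units \(\mu_B\) sum to at most \(T+H\). By \eqref{eq:block},
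\[
 P^2T\le\Gamma_i+(P+1)(T+H).
\]
Thus \(T\le4Z/P\) and \(E\le(1+8/P)Z\).

Substituting these bounds into \eqref{eq:account} yields
\[
 (1-2/P)V_i\le\bigl(5P+(1+8/P)(P+\log_G\Lambda)\bigr)Z .
\]
Hence \(V_i\le\bigl(7P+(1+11/P)\log_G\Lambda\bigr)Z\). A union bound over the agents completes the proof.
\end{proof}

\subsection{Factors Close to One}

Theorem~\ref{thm:main} loses a constant factor even for moderate \(\delta\). The Nested Greedy algorithm removes this loss when \(\log(1/\delta)=o(n)\).

\paragraph{High-level idea.}
To split a sequence \emph{greedily} into piles, put each good on a currently least valuable pile, breaking ties by index. Then
\begin{equation}\label{eq:greedy}
 \text{any pile, without its last good, is worth no more than any other pile.}
\end{equation}
An agent who keeps one pile therefore loses at most one good. Her pile might, however, contain most of what another agent wants. A first split with frequently renewed randomness limits this damage.

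\paragraph{Formal description.}
Fix integers \(c\ge6\) and \(h\ge1\), and let \(N=n+h^2\). For \(p\in[n]\), put
\[
 u_p=N-p+1,\qquad k_p=\bigl\lceil(u_p+h\sqrt{u_p})/c\bigr\rceil,\qquad
 r_p=ck_p,\qquad R_p=\prod_{j<p}\Bigl(1-\frac1{r_j}\Bigr).
\]
Order the agents uniformly at random. Each good passes through their filters in this order until it is accepted. If no filter accepts it, it goes to a uniformly random agent. The filter at position \(p\) uses its owner's values and has two stages.
\begin{enumerate}
\item Goods with values in the same scale \([2^d,2^{d+1})\) are cut into \emph{batches} of \(r_p\) consecutive goods. A good of value zero is a batch by itself. Each batch is split greedily into \(k_p\) piles. One pile index is drawn uniformly when the batch opens, and the goods placed on that pile are \emph{shortlisted}.
\item The shortlisted goods are split greedily into \(c\) piles. One pile index is drawn uniformly at the start, and the goods placed on that pile are accepted.
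\end{enumerate}
All draws are independent.

\begin{proposition}[Uniform marginals]\label{prop:marginals}
Under \(\NGr\), each good goes to each agent with probability \(1/n\). In particular, \(\NGr\) is ex-ante envy-free.
\end{proposition}

\begin{proof}
Given the goods that reach position \(p\), each is shortlisted with probability \(1/k_p\). Given the shortlist, each of its goods is accepted with probability \(1/c\). So a good is accepted at position \(p\) with probability \(R_p/r_p\), whatever the order. Now average over the order, and note that the fallback is uniform.
\end{proof}

\begin{lemma}[Value of a filter]\label{lem:filter}
If agent \(i\) is at position \(p\) and the goods reaching her are worth \(Y\) to her, then \(U_i+b_i\ge(1-6/c)Y/r_p\).
\end{lemma}

\begin{proof}
By \eqref{eq:greedy}, every pile of a batch of value \(w\) and scale \(d\) is worth at least \(w/k_p-2^{d+1}\). For a complete batch, \(w\ge ck_p2^d\), so this is at least \((1-2/c)w/k_p\). Each scale has at most one incomplete batch, and \(\sum_d2^{d+1}\le4\nu_i\). The shortlist is therefore worth at least \((1-2/c)Y/k_p-4\nu_i\).

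By \eqref{eq:greedy} again, the accepted pile together with at most one further good is worth at least a \(1/c\) fraction of the shortlist. Whether or not she eventually receives that good, this value is at most \(U_i+b_i\). With \eqref{eq:nu}, we get \((c+4)(U_i+b_i)\ge(1-2/c)Y/k_p\), which implies the claim.
\end{proof}

\begin{lemma}[Exponential moment of one filter]\label{lem:mgf}
Feed a fixed sequence to the filter at position \(p\). Give its goods arbitrary weights in \([0,\omega]\) with total \(y\), and let \(Z\) be the accepted weight. If \(\Delta\ge\max\{y/k_p,2c\omega\}\) and \(|\lambda|\Delta\le\frac12\), then
\[
 \E\bigl[e^{\lambda(Z-y/r_p)}\bigr]\le\exp(4\lambda^2\Delta^2/c).
\]
\end{lemma}

\begin{proof}
Before its last good, a first-stage pile of scale \(d\) is a least valuable pile, so it is worth less than \(c2^{d+1}\) to the owner. It therefore ends with at most \(2c\) goods. Hence the shortlisted weight \(W\) is a sum of independent variables in \([0,\Delta]\), with mean \(m=y/k_p\le\Delta\).

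Let \(\phi(x)=e^x-1-x\), which is at most \(x^2\) on \([0,1]\). Take \(\lambda\ge0\) and \(\sigma=\lambda\Delta\). Then \(\E[e^{\lambda W}]\le e^x\) for \(x=(1+\sigma)\lambda m\le\frac32\sigma\). Consequently,
\[
 \E[\phi(\lambda W)]\le\phi(x)+\sigma\lambda m\le4\sigma^2 .
\]
Since \(\phi\) is superadditive on \([0,\infty)\) and the second stage keeps one of \(c\) piles uniformly, \(\E[\phi(\lambda Z)]\le4\sigma^2/c\). The same bound holds for \(-\lambda\), because \(\phi(-x)\le\phi(x)\) for \(x\ge0\). Finally, for either sign,
\(\E[e^{\lambda Z}]=1+\lambda y/r_p+\E[\phi(\lambda Z)]\), and \(1+x\le e^x\) gives the claim.
\end{proof}

\begin{theorem}[Near-exact PROP1]\label{thm:near}
For all \(n\ge2\) and \(\delta\in(0,1)\), there are parameters \(c,h\) such that, on every input, \(\NGr\) satisfies
\[
 \Prb\left(\rho\ge1-200\Bigl(\frac{\log(2n/\delta)}n\Bigr)^{1/3}\right)\ge1-\delta .
\]
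\end{theorem}

\begin{proof}
Put \(\Lambda=\log(2n/\delta)\) and \(\eta=(\Lambda/n)^{1/3}\). We may assume \(\eta<1/200\). Take \(c=\lceil1/\eta\rceil\) and \(h=\lceil40\sqrt{c\Lambda}\rceil\). Then \(h\le41\eta\sqrt n\), so \(N\le\frac32n\).

Fix the order and an agent \(i\) at position \(p\). By \eqref{eq:nu}, we may assume \(0<\nu_i\le V_i/n\). Give each good the weight \(v_i(g)/V_i\le1/n\). Let \(Y_j\) be the weight reaching position \(j\), and let \(Z_j\) be the weight accepted there. Put
\[
 D_j=Y_j/R_j,\qquad x=\frac{h}{3\sqrt{u_p}}\le\frac13 .
\]

\emph{Concentration.}
We have \(D_1=1\) and \(D_{j+1}-D_j=-(Z_j-Y_j/r_j)/R_{j+1}\). Let \(\tau\) be the first \(j\le p\) with \(|D_j-1|>x\), or \(p\) if there is none. For \(j<\tau\), the number \(\Delta=3cR_{j+1}/u_{j+1}\) is admissible in Lemma~\ref{lem:mgf}. Indeed, \(r_j-1\ge u_j\) gives
\[
 \frac{Y_j}{k_j}=\frac{cD_jR_{j+1}}{r_j-1}\le\Delta,
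\]
and \(R_{j+1}\ge u_{j+1}/N\) gives \(\Delta\ge3c/N\ge2c/n\). So, for \(|\theta|\le u_p/(6c)\), conditioning on the earlier filters gives
\[
 \E\bigl[e^{\theta(D_{j+1}-D_j)}\bigm|\text{filters before }j\bigr]
 \le\exp(36\theta^2c/u_{j+1}^2)\qquad\text{on }\{j<\tau\}.
\]
Since \(\sum_{j<p}u_{j+1}^{-2}\le1/(u_p-1)\) and \(u_p\ge10\), it follows that
\(\E[e^{\theta(D_\tau-1)}]\le\exp(40\theta^2c/u_p)\).
Markov's inequality with \(\theta=\pm xu_p/(80c)\) yields
\[
 \Prb(D_p<1-x)\le\Prb(|D_\tau-1|>x)\le2e^{-h^2/(1440c)}\le\delta/n .
\]

\emph{The share at position \(p\).}
Let \(\gamma(u)=(\sqrt u+h)^2\). Then
\[
 \gamma(u)-\gamma(u-1)\ge1+\frac h{\sqrt u}=\frac{\gamma(u)}{u+h\sqrt u}.
\]
Hence \(1-1/r_j\ge\gamma(u_j-1)/\gamma(u_j)\), and so \(R_p\ge\gamma(u_p)/\gamma(N)\). Also \(c\le xu_p\), so \(r_p\le(1+x)(u_p+h\sqrt{u_p})\). If \(D_p\ge1-x\), then
\[
 \frac{Y_p}{r_p}\ge\frac{(1-x)(1+3x)}{(1+x)\gamma(N)}
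 \ge\frac1{(\sqrt n+2h)^2}\ge\frac{1-4h/\sqrt n}{n}.
\]
By Lemma~\ref{lem:filter}, agent \(i\) then has factor at least \(1-6/c-4h/\sqrt n\ge1-170\eta\). Take a union bound over the agents.
\end{proof}

\section{Limitations for PROP1}\label{sec:lim}

Both constructions are adaptive adversaries that use little information about the algorithm's choices. They generate small families of fixed inputs, to which Lemma~\ref{lem:family} applies. Since the algorithm does not know the length of the input, an adversary may stop after any prefix.

\subsection{Exact PROP1 Impossibility}

Most agents will value every good at one. They must all be served in every round of about \(n\) goods, which leaves almost no spare goods for the rest. A few other agents are then forced to consume too many goods.

\begin{theorem}[Failure of exact PROP1]\label{thm:exact}
Let \(K=10^4\), \(n\ge2\), and \(r\in[n]\). For every randomized online algorithm, there is an input with at most \(3Kn\) goods and all values in \([\frac12,1]\) on which
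\[
 \Prb\left(\rho<1-\frac r{3Kn}\right)\ge2^{-4Kr}.
\]
In particular, exact PROP1 fails with probability at least \(\delta_0=2^{-4K}\).
\end{theorem}

\begin{proof}
Put \(\alpha=1-r/(3Kn)\) and \(\beta=\alpha/n<\frac12\). Let \(m_0=0\) and \(m_k=\lfloor k/\beta\rfloor+1\) for \(k\in[K]\), so that \(m_K\le3Kn\). Round \(k\) consists of goods \(m_{k-1}+1,\dots,m_k\). Split it into two phases, the first of length \(\ell=\lceil1/(4\beta)\rceil<\lfloor1/\beta\rfloor\). Note that \(\frac14\le\beta\ell\le\frac34\).

Call \(r\) agents \emph{probes} and the others \emph{workers}. After \(m\) goods, define
\[
 e_i=|A_i|-\beta m,\qquad d_i=\beta V_i-U_i .
\]
Let \(\psi\) be the convex function with \(\psi(0)=0\) and
\[
 \psi'(x)=\min\{2,\max\{1,1+(x+7)/9\}\}.
\]
Then \(\psi(x)\le2\) for \(x\le1\), \(\psi(x)\le x\) for \(x\le0\), and \(\psi''=\frac19\) on \((-7,2)\).

\emph{The adversary.}
Workers value every good at \(1\). Probe \(i\) values every good of a phase at \(1/\psi'(d_i)\), with \(d_i\) taken at the start of the phase. There is one exception: once the probes together hold more than \((K+3)r\) goods at the end of a phase, all later values are \(1\). Suppose that a deterministic algorithm has \(\rho\ge\alpha\) at the end of all \(K\) rounds. We derive a contradiction.

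\emph{The probes have a tight budget.}
At the end of round \(k\), each probe has \(d_i\le b_i\le1\). Each worker has \(|A_i|+1\ge\beta m_k>k\). By integrality \(|A_i|\ge k\), so \(e_i\ge-\beta\). The sum of \(e_i\) over all agents is \((1-\alpha)m_k\le r\). Hence
\begin{equation}\label{eq:budget}
 \sum_{\text{probes}}e_i\le r+n\beta\le2r .
\end{equation}
The probes therefore never hold more than \((K+\frac12)r+2r\) goods, and the exception is never used.

\emph{A potential rises in every round.}
For a probe, let \(F_i=e_i+\psi(d_i)\), initially zero. If a phase changes \(e_i\) by \(z\), it changes \(d_i\) by \(\Delta=-z/\psi'(d_i)\). So it changes \(F_i\) by
\begin{equation}\label{eq:bregman}
 \psi(d_i+\Delta)-\psi(d_i)-\psi'(d_i)\Delta\ge0 .
\end{equation}
At the start of a round, \(F_i\ge0\) and \(d_i\le1\) thus give \(e_i\ge-2\). By \eqref{eq:budget}, which also holds initially, at least half of the probes have \(e_i\le6\). For them \(\psi(d_i)\ge-6\), so \(d_i\in[-6,1]\).

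In the first phase of the round, \(z\) is an integer minus \(\beta\ell\). Hence \(|z|\ge\frac14\) and \(|\Delta|\ge\frac18\). For these probes, \eqref{eq:bregman} is at least \(\frac1{18}\cdot\frac1{64}=\frac1{1152}\). After \(K\) rounds, \(\sum_iF_i\ge Kr/2304>4r\). But \eqref{eq:budget} and \(d_i\le1\) give \(\sum_iF_i\le4r\), a contradiction.

\emph{Counting the inputs.}
The sequence is determined by how many goods each probe receives in each phase, up to the last phase after which they hold at most \((K+3)r\) goods. Written in unary, these numbers form a binary string of length at most \(2Kr+(K+3)r\). With \(K\) possible stopping points, there are at most \(K2^{(3K+3)r+1}\le2^{4Kr}\) inputs. Apply Lemma~\ref{lem:family}.
\end{proof}

\subsection{An Upper Bound for Very Small Failure Probabilities}

\begin{theorem}[Doubly exponential barrier]\label{thm:far}
Let \(R\ge n\ge2\) be integers. For every randomized online algorithm, there is an input on which
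\[
 \Prb(\rho<n/R)\ge\exp\bigl(-(15R/n)^R\bigr).
\]
\end{theorem}

\begin{proof}
Put \(q=5R/n\), \(J=R+1\), and \(L=\lfloor2Rq^R\rfloor+1\). Against a deterministic algorithm, the adversary makes up to \(L\) attempts. In attempt \(k\), agent \(1\) values every good at \((J+1)^k\). All other agents value its \(j\)-th good at \(\theta_j=q^{j-J}\le1\). The attempt ends as soon as agent \(1\) receives a good.

If she misses \(J\) goods in attempt \(k\), the input stops. Writing \(w=(J+1)^k\), we have \(U_1\le w/J\), \(b_1=w\), and \(V_1\ge Jw\). Hence
\[
 \rho\le\frac{n(J+1)}{J^2}<\frac nR .
\]

Otherwise all \(L\) attempts end with a good for agent \(1\). Consider \(\Phi=\sum_{i\ge2}(V_i-RU_i)\). Since \(q-1\ge2R/(n-1)\), an attempt of length \(j\) raises \(\Phi\) by at least
\[
 (n-1)\theta_j-R\sum_{l<j}\theta_l
 \ge\Bigl(n-1-\frac R{q-1}\Bigr)\theta_j\ge\frac{n-1}2\,q^{-R}.
\]
At the end, \(\Phi>(n-1)R\). Some agent \(i\ge2\) then has \(U_i+b_i\le U_i+1<V_i/R\), and again \(\rho<n/R\).

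An input is determined by the lengths of its attempts, so there are at most \((R+2)^L\) inputs. Finally,
\(L\log(R+2)\le3R\log(R+2)\,q^R\le(3q)^R\).
Apply Lemma~\ref{lem:family}.
\end{proof}

\subsection{The Optimal Factor}

\begin{corollary}[Optimal trade-off]\label{cor:order}
Let \(t=\frac1n\log\log(e/\delta)\). For all \(n\ge2\) and \(\delta\in(0,1)\),
\[
 \alpha^*(n,\delta)=\Theta\!\left(\frac{\log(2+t)}{2+t}\right)
\]
with absolute constants. Moreover, \(\alpha^*(n,\delta)=(1+o(1))(\log t)/t\) as \(t\to\infty\), uniformly in \(n\).
\end{corollary}

\begin{proof}
We have \(\log\log(2n/\delta)\le\log\log(2n)+nt\le n(1+t)\). With \(G=2\), we get \(P\le500n\), and Theorem~\ref{thm:main} gives \(\alpha^*=\Omega(1/(1+t))\). Since \(\alpha^*\le1\), this settles bounded \(t\). It remains to prove the second statement.

For large \(t\), take \(G=t/(\log t)^3\). Then \(P\to\infty\), \(P=O(nt/(\log t)^2)\), and \(\log G=(1-o(1))\log t\). Theorem~\ref{thm:main} gives \(\alpha^*\ge(1-o(1))(\log t)/t\).

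Conversely, take \(R=\lfloor nt/\log(15t)\rfloor\), which is at least \(n\) for large \(t\). Then
\[
 R\log\frac{15R}n\le nt\Bigl(1-\frac{\log\log(15t)}{\log(15t)}\Bigr)
 <nt-1\le\log\log(1/\delta).
\]
Theorem~\ref{thm:far} gives \(\alpha^*\le n/R=(1+o(1))(\log t)/t\).
\end{proof}

\begin{corollary}[Threshold for factors close to one]\label{cor:threshold}
There is an absolute constant \(c_0>0\) such that, for all \(n\ge2\) and \(\delta<\delta_0\),
\[
 c_0\min\Bigl\{1,\frac{\log(1/\delta)}n\Bigr\}
 \le1-\alpha^*(n,\delta)\le200\Bigl(\frac{\log(2n/\delta)}n\Bigr)^{1/3}.
\]
For any sequence \(\delta_n\in(0,1)\), we have \(\alpha^*(n,\delta_n)\to1\) if and only if \(\log(1/\delta_n)=o(n)\).
\end{corollary}

\begin{proof}
The right inequality is Theorem~\ref{thm:near}, which holds for every \(\delta\). For the left one, let \(y=\log_2(1/\delta)/(4K)>1\) and \(r=\min\{n,\lceil y\rceil-1\}\). Then \(r\ge\min\{n,y/2\}\) and \(2^{-4Kr}>\delta\), so Theorem~\ref{thm:exact} gives \(\alpha^*\le1-r/(3Kn)\). The last statement follows from the two inequalities.
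\end{proof}

\begin{corollary}[Expected realized factor]\label{cor:expected}
The best worst-case value of \(\E[\rho]\) over all randomized online algorithms lies between \(1-O((\log n/n)^{1/3})\) and \(1-\Omega(1/n)\). An ex-ante envy-free algorithm attains the lower bound.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:near} with \(\delta=1/n\) and Proposition~\ref{prop:marginals}, and Theorem~\ref{thm:exact} with \(r=1\).
\end{proof}

\section{Conclusion}

The high-probability PROP1 factor has three regimes as the number of agents grows. It tends to one when \(\log(1/\delta)=o(n)\). It is bounded away from both zero and one when \(\log(1/\delta)\) lies between \(\Omega(n)\) and \(e^{O(n)}\). Beyond that, it is asymptotic to \((\log t)/t\). Exact PROP1 fails with constant probability for every number of agents.

Several questions remain open. In the first regime, we expect the lower bound of order \(\log(1/\delta)/n\) on \(1-\alpha^*\) to be tight up to logarithmic factors, but we have proved only the cube-root upper bound. The limiting constants in the middle regime are unknown. We also do not know whether the optimal order can be attained for all \(\delta\) by an ex-ante envy-free algorithm, or by one algorithm that is not given \(\delta\).

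\end{document}
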